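\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\dR}{\mathrm{d}}
\newcommand{\tn}{\tilde n}
\newcommand{\tV}{\widetilde V}
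\newcommand{\tQ}{\widetilde Q}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Seiberg duality and holomorphic field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Seiberg duality for the local operators of the holomorphic twist, at finite rank and to all orders in perturbation theory, in an explicit range of charges. For $SU(n)$ supersymmetric QCD with $n+\tn$ flavors, the electric and magnetic supercharges have isomorphic cohomology at level $\ell$ and baryon number $B$ whenever $\ell\le B+\min(n,\tn)$. At $B=0$ this bound is optimal. The result persists when the flavor symmetry is gauged and a superpotential is added. The proof localizes both theories to the baryonic branch, where the matching of higher Kac--Moody anomalies forces their quantizations to agree.
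\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

Many supersymmetric gauge theories in four dimensions are believed to have a dual: a theory with another gauge group and other fields that describes the same physics at long distances. The basic example is due to Seiberg~\cite{Seiberg}. The \emph{electric} theory has gauge group $SU(n)$ and $N=n+\tn$ flavors of quarks $Q,\tQ$. The \emph{magnetic} theory has gauge group $SU(\tn)$, dual quarks $q,\tilde q$, a matrix $M$ of mesons, and the superpotential $\tilde q\,qM$.

The holomorphic twist extracts from each theory something that can be defined mathematically. It is a field theory on $\CC^2$, and its local operators are the cohomology of one supercharge $\bQ$. Saberi and Williams~\cite{SW} showed that twisted theories have infinite-dimensional symmetries, whose central extensions record anomalies, and proposed to study them as one studies chiral theories in two dimensions. From this point of view a duality should be an isomorphism between spaces of local operators. Our goal is to construct such an isomorphism.

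Most of what is known concerns the Euler characteristic of $\bQ$, the superconformal index. Its invariance under duality was proposed by R\"omelsberger~\cite{Rom}, and Dolan and Osborn~\cite{DO} deduced it from a theorem of Rains~\cite{Rains}. The cohomology itself has been compared in the limit of large rank~\cite{ES,Semichiral}; see~\cite{BG} for recent work on single-trace operators. There are two difficulties in going further. At finite rank the classical complex has baryons and trace relations, and its cohomology is not known. Moreover, $\bQ$ is corrected by Feynman diagrams with any number of loops, and these are being computed one order at a time~\cite{Semichiral,LLC}. They cannot be ignored: in $\mathcal N=4$ Yang--Mills theory the uncorrected cohomology violates S-duality~\cite{CL}.

We compare the two theories without computing the cohomology of either. Operators are graded by their baryon number $B$ and by a \emph{level} $\ell$. The level combines spin with the classical $R$-symmetry under which $Q$ has charge zero and $\tQ$ has charge one; see \S\ref{sec: qcd}.

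\begin{thm}\label{thm: intro}
Let $n,\tn\ge1$. Let $\cH_e^{B,\ell}$ and $\cH_m^{B,\ell}$ be the cohomology of the perturbative supercharge, with all loop corrections included, on the gauge invariant local operators of the electric and magnetic theories.
\begin{itemize}
\item If $\ell\le B+\min(n,\tn)$, there is an isomorphism
\[
\cH_e^{B,\ell}\cong\cH_m^{B,\ell}
\]
that preserves cohomological degree and commutes with rotations and with the flavor group $SL(N)\times GL(N)$.
\item If $B=0$ and $\ell=\min(n,\tn)+1$, there is no such isomorphism.
\end{itemize}
\end{thm}

At a fixed level the baryon number is bounded below. So the theorem matches the two spectra at every level, apart from a finite-dimensional space. Theorem~\ref{thm: main} extends it to theories in which the flavor symmetry is gauged and a superpotential is present, such as the conifold quiver. We know of no earlier operator-level form of Seiberg duality at finite rank and to all loop orders.

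The theorem is not the whole of Seiberg duality, since it says nothing about instantons. Its second part shows that this limitation is real: just beyond our range at $B=0$, the perturbative statement is false.

The proof has three steps. First, near a vacuum where a baryon is nonzero, both theories reduce classically to a $\sigma$-model on one vector bundle over the cone over a Grassmannian. Second, the change of variables that achieves this is anomalous, so the quantum theories may differ by a term of Wess--Zumino type. We couple the flavor symmetry to background fields and show that 't~Hooft anomaly matching removes this term. Third, Bott's theorem shows that restricting to such vacua loses nothing in the stated range. The first two steps occupy \S\ref{sec: branch} and the third \S\ref{sec: local}. In \S\ref{sec: ops} and \S\ref{sec: qcd} we set up the theories, and \S\ref{sec: ex} contains examples and the proof of sharpness.

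Several of these ideas have a history. The role of the baryonic branch goes back to~\cite{Seiberg,APS}. Its two-dimensional counterpart, together with ranges of charges defined by Bott's theorem, appears in~\cite{HT,DS}. The treatment of changes of variables by obstruction theory and formal geometry follows the work on curved $\beta\gamma$ systems in~\cite{Costello,GGW,Wthesis}. A related localization for vertex algebras is studied in~\cite{ADS}.

\section{Local operators of holomorphic theories}
\label{sec: ops}

We begin with the definition of the quantum supercharge, and then describe some operations that do not change its cohomology. Koszul signs are understood throughout.

\subsection{Free fields and higher brackets}

Fix finitely many graded \emph{coordinates} $\gamma^a$, with \emph{momenta} $\beta_a$ of degree $1-|\gamma^a|$. The local operators of the free $\beta\gamma$ system on $\CC^2$ form the free graded commutative algebra $\cC$ on the \emph{letters} $\partial^k\gamma^a$ and $\partial^k\beta_a$, with $k\in\mathbb N^2$. We also allow two kinds of inert generators. A \emph{background} is a field that has derivatives but no momentum. \emph{Constants} are elements of a graded commutative algebra on which $\partial_1$ and $\partial_2$ vanish. Backgrounds and constants may carry a differential $\delta_0$ commuting with the $\partial_i$. The space of \emph{local functionals} is $\cF=\cC/(\partial_1\cC+\partial_2\cC)$.

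Let $P(z,t)$ be the integral kernel of $\exp(-t\Delta-dt\,\bar\partial^*)$ on Dolbeault forms. Up to normalization, it is $e^{-z\cdot y}dy_1dy_2$ with $y=\bar z/t$. For a graph $\Gamma$ with vertices $1,\dots,r$, put $z_r=0$ and
\[
w_\Gamma(\lambda,\zeta)=\int_{t_e>0,\ \sum t_e=1}\int_{(\CC^2)^{r-1}}\ \prod_{v<r}e^{\lambda_v\cdot z_v}\,d^2z_v\prod_{e\colon v\to v'}P(z_v-z_{v'}+\zeta_e,\,t_e).
\]
Here $\lambda$ and $\zeta$ are formal, and $\zeta_e$ shifts only the holomorphic argument. The bracket $\{O_1,\dots,O_r\}\in\cC$, for $r\geq2$, is the sum over Wick contractions of momenta with coordinates at other vertices, weighted by $w_\Gamma$. Derivatives on contracted letters differentiate in $\zeta$, and $\lambda_v$ acts as $\partial$ on the remaining letters of $O_v$. We use the following result from the literature.

\begin{thm}[\cite{Operatope,GKW,Wang}]\label{thm: brackets}
The integrals $w_\Gamma$ converge, and they vanish unless $\Gamma$ is a Laman graph. In particular a contributing graph is simple, has $2r-3$ edges, and for $r\ge3$ has no vertex of valence less than two. The $r$-ary bracket is $SL_2$-equivariant, adds $2r-4$ derivatives, and depends on its first $r-1$ arguments only through their classes in $\cF$. The brackets make $\cF[2]$ an $L_\infty$ algebra, with graded symmetric operations of degree one, and make $\cC$ a module over it. The binary bracket is the classical BV bracket.
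\end{thm}

Call a functional \emph{elementary} if it has the form $\beta_a(A^a_b\gamma^b+f^a)$, where $A$ is constant and $f$ depends only on backgrounds and constants.

\begin{lem}\label{lem: elem}
Affine changes of variables $\gamma\mapsto A\gamma+f$, $\beta\mapsto\beta A^{-1}$ of this form commute with the brackets. A bracket with $r\ge3$ vanishes if one of its first $r-1$ arguments is elementary.
\end{lem}

\begin{proof}
Affine changes preserve Wick contractions, which gives the first claim. A vertex $\beta f$ has valence at most one. A vertex $\beta A\gamma$ must have both letters contracted. Its $\lambda$ is then zero, and we integrate over its position first. The exponents defining $P$ commute, so
\[
\int P(z-z'',t)\,P(z''-z',t')\,d^2z''=P(z-z',t+t').
\]
The remaining integrand is pulled back along a map that forgets $t-t'$. It therefore has no component of top degree on the simplex.
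\end{proof}

\subsection{Interactions and anomalies}

Assign to each coordinate a \emph{level} $s\in[0,2)$, and to its momentum the level $2-s$. A derivative has level one, and backgrounds and constants have level zero. When we work near a point, we complete each level with respect to the undifferentiated coordinates of level zero.

We need only three kinds of functionals. Their coefficients depend on undifferentiated coordinates, backgrounds and constants.
\begin{itemize}
\item A vector field $\xi$ along the coordinates gives $\beta_a\xi^a$.
\item A function gives itself.
\item A two-form $\omega$ in the coordinates and backgrounds gives its contraction with their derivatives $\partial_1$ and $\partial_2$.
\end{itemize}
The Euler--Lagrange expression of the last functional is a contraction of $\dR\omega$. So this functional vanishes exactly when $\omega$ is closed, and we may identify it with the closed three-form $\dR\omega$. The exterior derivative $\dR$ kills constants, and it does not change cohomological degree.

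Each of these functionals contains at most one momentum. A bracket of $r$ of them thus vanishes unless $2r-3\le r$. Binary brackets are Lie derivatives. A ternary bracket requires three vector fields, contracted in a directed triangle. It has two derivatives and no momenta and is $SL_2$-invariant, so it is a two-form.

\begin{dfn}
An \emph{interaction} is an even functional $I=\beta\cdot\delta_1+\Theta+W$ of level two. Here $\delta_1$ is a vector field such that $\delta=\delta_0+\delta_1$ squares to zero, $\Theta$ is a two-form, and $W$ is a function. Its \emph{anomaly} is
\begin{equation}\label{eq: anomaly}
\sA(I)=\delta_0I+\tfrac12\{I,I\}+\tfrac16\{I,I,I\}
=\delta W+L_\delta\Theta+\tfrac16\{\delta_1,\delta_1,\delta_1\}.
\end{equation}
It is \emph{consistent} if $\sA(I)$ involves only backgrounds. Its \emph{supercharge} is
\[
\bQ_I=\delta_0+\sum_{r\ge1}\frac1{r!}\{\underbrace{I,\dots,I}_{r},-\}.
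\]
\end{dfn}

This is the perturbative supercharge of~\cite{GKW,Semichiral}; the term with $r$ copies of $I$ has $r-1$ loops. By Theorem~\ref{thm: brackets}, it preserves level and squares to zero if $I$ is consistent. The term with $r$ copies of $I$ lowers the number of momenta by at least $r-1$. That number is bounded at each level, so the sum is finite there. The part of $\bQ_I$ that preserves the number of momenta is the classical action of $\delta$.

An affine change of variables alters $\delta_0$ by an elementary functional. By Lemma~\ref{lem: elem}, it carries $\bQ_I$ to the supercharge of the same $\delta$, $\Theta$ and $W$, written in the new coordinates.

Suppose that the Jacobian of $\delta_1$ is block triangular, and that its diagonal blocks are the action of ghosts $c$ in a graded representation $E$. A directed triangle then stays in one diagonal block, and
\begin{equation}\label{eq: cubic}
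\tfrac16\{\delta_1,\delta_1,\delta_1\}=\kappa\,\str_E(\dR c)^3
\end{equation}
for a universal constant $\kappa$. This is the cubic cocycle of the higher Kac--Moody algebra~\cite{GW,SW}.

\subsection{Ghosts and changes of variables}

A \emph{ghost structure} for a Lie algebra $\fk$ is a linear family of odd derivations $\iota_x$, $x\in\fk$, which shift generators of degree one by constants. We require that $\iota_x\Theta=\iota_xW=0$, and that the operators $L_x=[\delta,\iota_x]$ define an action of $\fk$ that is linear on the fields, with constant coefficients. Both $\iota_x$ and $L_x$ are then derivations of the brackets, and $\iota_xI$ is the elementary functional that generates $L_x$ on the coordinates. Lemma~\ref{lem: elem} gives
\[
[\bQ_I,\iota_x]=L_x .
\]
The \emph{basic} operators, those killed by all $\iota_x$ and $L_x$, therefore form a subcomplex. In a gauge theory they are the gauge invariant operators that contain no undifferentiated ghost.

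\begin{lem}\label{lem: flow}
Let $I_0$ be consistent, and let $\xi$ be an odd functional of level two. Suppose that $\xi$ is a function, a two-form, or a vector field that vanishes to second order in the coordinates, backgrounds and odd constants. Let $I_t$ solve
\[
\dot I_t=\delta_0\xi+\{I_t,\xi\}+\tfrac12\{I_t,I_t,\xi\}.
\]
Then $\sA(I_t)$ is constant, and there is an isomorphism $U$ of each completed level with $U\bQ_{I_0}=\bQ_{I_1}U$. If $\xi$ is basic, then $U$ commutes with the $\iota_x$ and $L_x$.
\end{lem}

We call this the \emph{flow} along $\xi$. For a vector field, the flow applies the change of coordinates $\exp(\xi)$ to $I$ and adds a correction to $\Theta$. For a function or two-form, it adds $L_\delta\xi$ to $I$.

\begin{proof}
Put $\rho_t=\sum_{r\ge0}\frac1{r!}\{I_t,\dots,I_t,\xi,-\}$, with $r$ copies of $I_t$. The flow is the usual gauge action in an $L_\infty$ algebra. Hence the derivative of $\sA(I_t)$ is a sum of brackets containing $\sA(I_t)$, and up to such brackets the derivative of $\bQ_{I_t}$ is $\pm[\rho_t,\bQ_{I_t}]$. A bracket containing a functional of backgrounds vanishes. So the anomaly is constant, and we may take for $U$ the time-ordered exponential of $\pm\rho_t$.

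This exponential converges. One kind of term in $\rho_t$ is the classical action of a vector field $\xi$, which raises the order of vanishing. Every other term lowers the number of momenta, and lowers the order by a bounded amount. At a given level, only boundedly many terms of the second kind can occur in a product.

If $\xi$ is basic, Lemma~\ref{lem: elem} gives $\iota_x\dot I_t=L_x\xi=0$. So $\iota_xI_t$ remains elementary, and the same lemma gives $[\iota_x,\rho_t]=0$. Invariance under $L_x$ is clear.
\end{proof}

We also need to add massive fields. Let $u$ be new coordinates spanning a graded representation of $\fk$. Let $\theta$ be an equivariant matrix acting on $u$, linear in the old generators of degree one, with $\iota_x\theta=L_x$. A \emph{contractible pair} consists of $u$ and a second copy $v$, one degree higher, with
\[
\iota_xu=\iota_xv=0,\qquad \delta u=v+\theta u,
\]
and with $\delta v$ determined by $\delta^2u=0$.

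\begin{lem}\label{lem: pair}
Adjoining a contractible pair changes neither the anomaly nor the cohomology of basic operators.
\end{lem}

\begin{proof}
The substitution of $v+\theta u$ for $v$ is, up to sign, the flow along $\xi=\beta_v\theta u$. It leads to the decoupled pair $\delta u=v$, $\delta v=0$. A directed triangle containing $\xi$ must return from $v$ to $u$ through the elementary vertex $\beta_uv$. So it vanishes, and the flow generates no two-form. The decoupled pair is elementary and has no anomaly, which proves the first claim.

Let $\iota_x^t$ be $\iota_x$ written in the coordinates at time $t$. It differs from $\iota_x$ by $\pm t\{\beta_vL_xu,-\}$, and $\iota^t_xI_t$ is the elementary generator of $L_x$. Since $\iota^t_x\xi=\pm\beta_vL_xu$ is elementary as well, Lemma~\ref{lem: elem} shows that the derivative of $\iota_x^t$ is $\pm[\rho_t,\iota_x^t]$. Thus $U$ intertwines $\iota_x$ with $\iota_x^1$.

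After the flow, the supercharge is the old one plus the derivation $u\mapsto v$, $\beta_v\mapsto\pm\beta_u$. Consider the derivation $v\mapsto u$, $\beta_u\mapsto\pm\beta_v$. It commutes with $L_x$ and anticommutes with $\iota_x^1$. With the right signs, its anticommutator with the supercharge counts the letters of the pair. It therefore contracts the basic complex onto the old one.
\end{proof}

\section{Supersymmetric QCD and its dual}
\label{sec: qcd}

The holomorphic twist of a gauge theory is holomorphic BF theory coupled to a $\beta\gamma$ system~\cite{ESW,SW}. We now write it down for the two theories at hand.

\subsection{The electric and magnetic theories}

Fix vector spaces $V$, $\tV$ and $F'$ of dimensions $n$, $\tn$ and $N=n+\tn$, and put $F=V\oplus\tV$. We include backgrounds $\chi\in\fsl(F)$ and $\chi'\in\fsl(F')$ of degree one, with $\delta\chi=\chi^2$ and $\delta\chi'=\chi'^2$. The coordinates are as follows, with the electric ones first.
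\[
\begin{array}{c|c|c|c|l}
 & \text{values in} & \text{degree} & \text{level} & \qquad\delta\\ \hline
c & \fsl(V) & 1 & 0 & c^2\\
Q & \Hom(V,F) & 0 & 0 & \chi Q-Qc\\
\tQ & \Hom(F',V) & 0 & 1 & c\,\tQ-\tQ\chi'\\ \hline
\tilde c & \fsl(\tV) & 1 & 0 & \tilde c^2\\
q & \Hom(F,\tV) & 0 & 0 & \tilde c\,q-q\chi\\
M & \Hom(F',F) & 0 & 1 & \chi M-M\chi'\\
\eta & \Hom(F',\tV) & -1 & 1 & qM+\tilde c\,\eta+\eta\chi'
\end{array}
\]
These define interactions $I_e$ and $I_m$, with $\Theta=W=0$. The momentum of $\eta$ is the second dual quark $\tilde q$, so $I_m$ contains the superpotential $\tilde q\,qM$.

\begin{lem}[Anomaly matching]\label{lem: match}
$\sA(I_e)=\sA(I_m)=\kappa n\big(\tr(\dR\chi)^3-\tr(\dR\chi')^3\big)$.
\end{lem}

\begin{proof}
Both Jacobians are block triangular, so \eqref{eq: cubic} applies. Write $[x]=\tr(\dR x)^3$. Adjoint representations contribute zero. The fields $Q$ and $\tQ$ contribute $n[\chi]-N[c]$ and $N[c]-n[\chi']$. The fields $q$, $M$ and $\eta$ contribute
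\[
N[\tilde c]-\tn[\chi],\qquad N[\chi]-N[\chi'],\qquad \tn[\chi']-N[\tilde c].\qedhere
\]
\end{proof}

Supersymmetric QCD and its dual are obtained by setting $\chi=\chi'=0$. A basic electric operator has \emph{baryon number} $B$ if it transforms under the color group $GL(V)$ as $(\det V)^B$. A basic magnetic operator has baryon number $B$ if it transforms under $GL(\tV)$ as $(\det\tV)^{-B}$. The maximal minors of $Q$ and of $q$ thus have $B=1$. We write $\cC_e^{B,\ell}$ and $\cC_m^{B,\ell}$ for the finite-dimensional complexes of basic operators with baryon number $B$ and level $\ell$, and $\cH_e^{B,\ell}$ and $\cH_m^{B,\ell}$ for their cohomology.

\subsection{Gauged flavor symmetry and superpotentials}
\label{ssec: general}

In applications, the duality is performed at one node of a larger theory. Such a theory is specified by:
\begin{itemize}
\item a connected reductive group $H$, with homomorphisms $\rho\colon H\to SL(F)$ and $\rho'\colon H\to SL(F')$;
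\item a representation $S$ of $H$ such that $n\tr\rho(y)^3-n\tr\rho'(y)^3+\tr_Sy^3=0$ for all $y\in\fh$;
\item an $H$-invariant polynomial $W(M,\phi)$ on $\Hom(F',F)\oplus S$;
\item $H$-invariant gradings of $F'$ and $S$, with values in $(0,2)$, for which $W$ has level two.
\end{itemize}
The grading of $F'$ now defines the levels of $\tQ$, $M$ and $\eta$. Let $\epsilon\le1$ be the least of the numbers $s$ and $2-s$, as $s$ runs over these levels.

We add coordinates $c_H\in\fh$ and $\phi\in S$, with the usual gauge interaction $I_H$, and we set $\chi=\rho(c_H)$ and $\chi'=\rho'(c_H)$. We add $W(Q\tQ,\phi)$ to the electric interaction and $W(M,\phi)$ to the magnetic one. Both have zero anomaly, by Lemma~\ref{lem: match} and \eqref{eq: cubic}. The complexes $\cC_e^{B,\ell}$ and $\cC_m^{B,\ell}$ now consist of operators that are also basic for $H$. When $W\neq0$ they are graded only by parity. The first part of Theorem~\ref{thm: intro} is a special case of the following.

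\begin{thm}\label{thm: main}
If $\ell\le\epsilon\,\big(B+\min(n,\tn)\big)$, there is an isomorphism $\cH_e^{B,\ell}\cong\cH_m^{B,\ell}$ that preserves parity and commutes with rotations. For supersymmetric QCD, where $H$ is trivial, $S=0$, $W=0$ and $\epsilon=1$, it preserves degree and commutes with $SL(F)\times GL(F')$.
\end{thm}

\section{The baryonic branch and anomaly matching}
\label{sec: branch}

In this section $\chi$ and $\chi'$ are backgrounds. Let $Q_0\colon V\to F$ be the inclusion and $q_0\colon F\to\tV$ the projection. We work in the formal neighborhood of the vacuum $Q=Q_0$ or $q=q_0$, with all other fields zero. Put
\[
L=S(GL(V)\times GL(\tV)),\qquad K=L\times GL(F'),\qquad \fk=\fsl(V)\oplus\fsl(\tV)\oplus\fsl(F').
\]
The group $K$ acts on flavor and color indices simultaneously, and so it fixes the vacuum. For $x\in\fk$, let $\iota_x$ shift $\chi$, $\chi'$ and the color ghost by the corresponding components of $x$. Here \emph{basic} will mean killed by the $\iota_x$ and invariant under $K$. Contractible pairs are formed with $\theta$ equal to the $\fk$-component of $(\chi,\chi')$.

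Let $Y$ be the variety of pairs $(w,M)$, where $w\in\Lambda^nF$ is nonzero and decomposable, and $M\colon F'\to F$ has image in the $n$-plane defined by $w$. It is a vector bundle over the punctured cone over $\Gr(n,F)$, and $SL(F)$ acts transitively on that cone. The maps
\[
(Q,\tQ)\mapsto(\Lambda^nQ,\,Q\tQ),\qquad (q,M)\mapsto(\Lambda^{\tn}q,\,M)
\]
identify $Y$ with two free quotients:
\begin{equation}\label{eq: Y}
\{(Q,\tQ):Q\text{ injective}\}/SL(V)\;\cong\;Y\;\cong\;\{(q,M):q\text{ surjective},\ qM=0\}/SL(\tV).
\end{equation}
We use here the isomorphism $\Lambda^{\tn}F^*\cong\Lambda^nF$. Both identifications are $K$-equivariant if $K$ acts on $w$ through $\Lambda^nF\otimes(\det V)^{-1}$. The two vacua map to the same point $(w_0,0)$. Let $\cY$ be its formal neighborhood together with the backgrounds, with $\delta$ the Chevalley--Eilenberg differential of the flavor action. We fix $K$-equivariant coordinates on $\cY$.

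\begin{prop}\label{prop: universal}
After a contractible pair is adjoined to each, $I_e$ and $I_m$ can be brought to the same interaction on $\cY\times\cR$, where $\cR$ is a contractible pair. This is done by $K$-equivariant linear changes of variables that fix the backgrounds and intertwine the $\iota_x$, and by flows along basic vector fields and two-forms. The functions $Q\tQ$ and $M$ have the same restriction to $\cY$.
\end{prop}

We first treat the classical problem, and then the ambiguity in its quantization.

\subsection{Splitting off massive fields}

\begin{lem}\label{lem: split}
Suppose that $(a,u,\delta u)$ is a system of formal coordinates, with the backgrounds counted as coordinates. Suppose that $a$ and $u$ span representations of $K$, that $\iota_xu=0$, and that $\iota_xa$ is constant. Let $J$ be the ideal generated by $u$ and $\delta u$. Define derivations $h$ and $D$ by
\[
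h(\delta u)=u,\qquad h(a)=h(u)=0,\qquad D=[\delta,h].
\]
Then $h$ and $D$ are basic, and $\ker D\to\cO/J$ is an isomorphism compatible with $\delta$, $\iota_x$ and $K$. Moreover $\cO=(\ker D)[[u,\delta u]]$, and $D$ is the Euler vector field in $u$ and $\delta u$.
\end{lem}

\begin{proof}
We have $\iota_x\delta u=L_xu$. So $[h,\iota_x]$ vanishes on every coordinate, and $h$ is basic. Then $[D,\iota_x]=\pm[L_x,h]=0$, and $D$ is basic too. Next, $Du=u$, $D\delta u=\delta u$ and $Da=h\delta a\in J$. Hence $D$ acts by $k$ on $J^k/J^{k+1}$. By completeness, $\cO$ is the product of the eigenspaces of $D$, and $\ker D$ maps isomorphically to $\cO/J$. It is a subalgebra stable under $\delta$, $\iota_x$ and $K$, because these commute with $D$. The remaining claims follow.
\end{proof}

In the electric theory, let $u$ be the traceless part of the $V\to V$ block of $Q$. The linear part of $\delta u$ is $-c$ plus a background, so $\delta u$ can replace $c$ as a coordinate. In the magnetic theory, let $u$ consist of $\eta$ and the traceless part of the $\tV\to\tV$ block of $q$. Then $\delta u$ can replace $\tilde c$ and the $\tV$-component of $M$. In both cases let $a$ consist of the backgrounds and the remaining matrix entries.

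The equations $u=\delta u=0$ choose a slice for the free color action, and they express the color ghost in terms of the backgrounds. In the magnetic case they also impose $\eta=0$ and $qM=0$. By \eqref{eq: Y}, the quotient $\cO/J$ is in both cases the algebra of functions on $\cY$. The backgrounds lie in $\ker D$, since $h\delta\chi=h\delta\chi'=0$. Putting $v=\delta u-\theta u$, we obtain changes of coordinates
\begin{equation}\label{eq: classical}
\text{electric}\;\cong\;\cY\times\cR_e,\qquad\text{magnetic}\;\cong\;\cY\times\cR_m,
\end{equation}
where $\cR_e$ and $\cR_m$ are contractible pairs. They are $K$-equivariant, fix the backgrounds, and intertwine the $\iota_x$. Both $Q\tQ$ and $M$ restrict to the function $M$ on $Y$.

\subsection{Uniqueness of the quantization}

\begin{lem}\label{lem: unique}
Let $\cR=\cR_e\times\cR_m$. Every basic closed three-form of degree two on $\cY\times\cR$ that is killed by $L_\delta$ is $L_\delta$ of a basic closed three-form.
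\end{lem}

\begin{proof}
Let $\fp\subset\fsl(F)$ be the stabilizer of $w_0$. We apply Lemma~\ref{lem: split} once more, this time without distinguishing the backgrounds. Let $u$ consist of the coordinates $u$ of $\cR$ together with coordinates on the cone. The flavor action on the cone is transitive. So the images under $\delta$ of the latter coordinates can replace the components of $\chi$ in $\fsl(F)/\fp$. The remaining coordinates $a$ are the $\fp$-components of $\chi$, the components of $\chi'$, and the fiber coordinates of $Y$.

The Lie derivative $L_h$ preserves basic closed three-forms, and $[L_\delta,L_h]=L_D$. So the complex of such forms retracts onto the kernel of $L_D$, which consists of forms in the lifts of the $a$. The fiber coordinates all have weight one for the center of $GL(F')$, and the backgrounds have weight zero. A $K$-invariant form therefore does not involve the fiber coordinates. What remains are forms in coordinates of degree one, and a three-form in such coordinates has degree at least three. Hence there is no cohomology in degree two.
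\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: universal}]
Adjoin $\cR_m$ to the electric theory and $\cR_e$ to the magnetic theory. Each change of coordinates in \eqref{eq: classical} is a linear map composed with an automorphism tangent to the identity. The $\iota_x$ are constant vector fields on both sides, so the linear map intertwines them. The second factor then commutes with the $\iota_x$ and with $K$. Its logarithm is a basic vector field that vanishes to second order. It has level two as a functional, because it is invariant under the center of $GL(F')$.

Flowing along these vector fields, we reach interactions
\[
\beta\cdot\delta_1+\Theta_e\qquad\text{and}\qquad\beta\cdot\delta_1+\Theta_m
\]
on $\cY\times\cR$. They have the same $\delta_1$, and $\Theta_e$ and $\Theta_m$ are basic of degree two. Their anomalies are equal by Lemmas~\ref{lem: match}, \ref{lem: flow} and~\ref{lem: pair}. Formula \eqref{eq: anomaly} now gives $L_\delta(\Theta_m-\Theta_e)=0$. By Lemma~\ref{lem: unique}, we have $\Theta_m-\Theta_e=L_\delta\omega$ for a basic functional $\omega$. The flow along $\omega$ carries the first interaction to the second.
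\end{proof}

\begin{rmk}
It matters that $\chi$ is a background and not a constant. The variety $Y$ alone can carry a Wess--Zumino term: for $n=2$ and $N=3$ it has the homotopy type of $S^5$. The anomaly of the background is what fixes the coefficient of this term.
\end{rmk}

\section{Localization of local operators}
\label{sec: local}

We return to the general theories of \S\ref{ssec: general}. We restrict their operators to the baryonic branch and compare them there. We then determine when restriction is a quasi-isomorphism.

\subsection{Operators on the baryonic branch}

A single vacuum breaks the flavor symmetry, so we work with its whole orbit. Adjoin as constants the algebraic differential forms on $SL(F)$, with $\delta_0$ their de Rham differential. Let $g$ be the tautological matrix, and put $\chi_0=(\delta_0g)g^{-1}$. Rotate all flavor indices in $F$ by $g$. This is a linear change of variables, and it turns the electric interaction into
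\begin{equation}\label{eq: total}
\sigma(I_e)+I_H+W(g^{-1}Q\tQ,\phi),
\end{equation}
where $\sigma$ is the substitution
\[
\sigma(\chi)=\chi_0+g\rho(c_H)g^{-1},\qquad\sigma(\chi')=\rho'(c_H).
\]

There is a ghost structure for $\fsl(V)\oplus\fsl(F)\oplus\fh$, in which each summand shifts one of $c$, $\sigma(\chi)$, $c_H$ and fixes the other two. The group $SL(F)$ acts on $g$ from the left and on the rotated indices. The group $H$ acts on $g$ from the right, and on $F'$, $S$ and $c_H$. The original complex of gauge invariant operators is exactly the basic subcomplex.

Now complete at $Q=Q_0$. Let $\widehat\cC_e^{B,\ell}$ consist of the operators of level $\ell$ that transform under $L$ as $(\det V)^B$ and are basic for $\fsl(V)\oplus\fsl(\tV)\oplus\fh$. As in \S\ref{sec: branch}, the first two summands are embedded diagonally in color and flavor. Taylor expansion gives a chain map $\cC_e^{B,\ell}\to\widehat\cC_e^{B,\ell}$. The same construction at $q=q_0$ gives $\cC_m^{B,\ell}\to\widehat\cC_m^{B,\ell}$, since $\det V=(\det\tV)^{-1}$ on $L$.

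\begin{prop}\label{prop: higgs}
For all $B$ and $\ell$, the complexes $\widehat\cC_e^{B,\ell}$ and $\widehat\cC_m^{B,\ell}$ are quasi-isomorphic.
\end{prop}

\begin{proof}
Apply $\sigma$ to the contractible pairs, linear maps and flows of Proposition~\ref{prop: universal}. The resulting functionals are basic and $L$-invariant. They have level two, because $GL(F')$-invariance includes invariance under the chosen grading of $F'$.

We claim that the flows remain flows for the full interaction \eqref{eq: total}. Let $\xi$ be one of the generating functionals. The operator $\delta_0+\{I_H,-\}$ acts on $\sigma(\chi)$ and $\sigma(\chi')$ as $\delta$ acts on the backgrounds. A directed triangle containing $\sigma(\xi)$ cannot pass through $I_H$, which involves only $c_H$, $\phi$ and their momenta. Nor can it pass through $W$, which contains no momentum. So the flow along $\sigma(\xi)$ is the image under $\sigma$ of the flow along $\xi$, with $I_H$ fixed and $W$ carried along by the change of coordinates.

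We thus reach two interactions that differ only in their superpotentials $W_e$ and $W_m$. These are basic $\delta$-closed functions, and they agree on the locus $u=v=0$ by Proposition~\ref{prop: universal}. With $h$ and $D$ as in Lemma~\ref{lem: split} for the pair $\cR$, we get
\[
W_m-W_e=\delta f,\qquad f=hD^{-1}(W_m-W_e).
\]
The flow along the basic function $f$ identifies the two interactions. Lemmas~\ref{lem: flow} and~\ref{lem: pair} finish the proof, as every map involved commutes with $L$.
\end{proof}

\subsection{A vanishing theorem}

Let $\cS$ be the tautological bundle on $\Gr=\Gr(n,F)$, and let $\Sigma^\mu$ denote the Schur functor of a dominant weight $\mu$. We use the following case of Bott's theorem~\cite{Bott}:
\begin{equation}\label{eq: bott}
H^{>0}(\Gr,\Sigma^\mu\cS^*)=0\ \text{ if }\mu_n\ge-\tn,\qquad
H^{>0}(\Gr,\Sigma^\nu(F/\cS))=0\ \text{ if }\nu_{\tn}\ge-n .
\end{equation}
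Indeed, if $\mu_n\ge0$, then the weight $(\mu,0,\dots,0)$ is dominant. If $-\tn\le\mu_n<0$, it becomes singular after the Weyl vector is added. The second statement is dual to the first.

\begin{prop}\label{prop: window}
The map $\cC_e^{B,\ell}\to\widehat\cC_e^{B,\ell}$ is a quasi-isomorphism if $\ell\le\epsilon(B+\tn)$. The map $\cC_m^{B,\ell}\to\widehat\cC_m^{B,\ell}$ is a quasi-isomorphism if $\ell\le\epsilon(B+n)$.
\end{prop}

\begin{proof}
Consider the electric theory. Filter both complexes by the number of momenta. On the associated graded, the loop corrections and the superpotential $W$ disappear, and the differential is the classical action of $\delta$. Filter again, by the total degree of the letters of positive level. Both filtrations are finite, so it is enough to compare the associated graded complexes.

The letters of level zero are $Q$ and the undifferentiated ghosts. Let $\cM$ be the finite-dimensional space spanned by the monomials of level $\ell$ in the other letters. The differential that remains is the Chevalley--Eilenberg differential of the undifferentiated ghosts. On the source it is zero, and the source is
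\begin{equation}\label{eq: source}
\big(\cO(\Hom(V,F))\otimes\cM\otimes(\det V)^{-B}\big)^{GL(V)\times H}.
\end{equation}

For the target, put $E=(\cM\otimes\cO(SL(F)))^H$. The target is the Lie algebra cochain complex of $\fsl(V)\oplus\fsl(F)$, relative to $\fsl(V)\oplus\fsl(\tV)$, with coefficients in $E[[Q-Q_0]]$, restricted to the prescribed character of $L$. The orbit of $Q_0$ is open. Its stabilizer has Lie algebra $\fp=(\fsl(V)\oplus\fsl(\tV))\ltimes\fu$, where $\fu=\Hom(\tV,V)$. So the coefficient module is coinduced from $\fp$. By Shapiro's lemma, and then Bott's description~\cite{Bott} of the cohomology of homogeneous bundles, the cohomology of the target is
\begin{equation}\label{eq: target}
\big(H^\bullet(\fu,E)\otimes(\det V)^{-B}\big)^{L}
\;=\;H^\bullet\big(\Gr,\ \cM(\cS)\otimes(\det\cS^*)^{B}\big)^H .
\end{equation}
Here $\cM(\cS)$ is the bundle obtained from $\cM$ by replacing the color space $V$ with $\cS$.

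The injective maps $V\to F$ form the frame bundle of $\cS$. The map from \eqref{eq: source} to the degree zero part of \eqref{eq: target} is restriction to this open set. Its complement has codimension $\tn+1\ge2$, so this map is an isomorphism.

It remains to see that the higher cohomology vanishes. Each letter in $\cM$ carries at most one color index in $V$. Those that do carry one are the derivatives of $Q$ and $c$, and the momenta of $c$ and $\tQ$ with their derivatives. All of them have level at least $\epsilon$. Thus $\cM$ is contained in a sum of representations $V^{\otimes i}\otimes(V^*)^{\otimes j}$ with $i\le\ell/\epsilon$. The bundle in \eqref{eq: target} is therefore a sum of bundles $\Sigma^\mu\cS^*$ with
\[
\mu_n\ge B-\ell/\epsilon\ge-\tn,
\]
and \eqref{eq: bott} applies.

In the magnetic theory, the orbit of $q_0$ is the set of surjections $F\to\tV$. It is the frame bundle of $F/\cS$, and its complement has codimension $n+1\geq2$. The same argument leads to the bundle $\cM(F/\cS)\otimes\det(F/\cS)^B$. The letters with a color index in $\tV^*$ are the derivatives of $q$ and $\tilde c$, and $\eta$ and the momentum of $\tilde c$ with their derivatives. These also have level at least $\epsilon$. So the bundle is a sum of bundles $\Sigma^\nu(F/\cS)$ with $\nu_{\tn}\ge B-\ell/\epsilon\ge-n$, and \eqref{eq: bott} applies again.
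\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
In the stated range, Propositions~\ref{prop: higgs} and~\ref{prop: window} give quasi-isomorphisms
\[
\cC_e^{B,\ell}\longrightarrow\widehat\cC_e^{B,\ell}\;\simeq\;\widehat\cC_m^{B,\ell}\longleftarrow\cC_m^{B,\ell}.
\]
All brackets and functionals used are invariant under rotations. For supersymmetric QCD, all maps have degree zero. They commute with $GL(F')$ and with right translation of $g$, which is how the flavor group $SL(F)$ acts on the original operators.
\end{proof}

\section{Examples and the limits of perturbation theory}
\label{sec: ex}

\subsection{Two examples}

\begin{eg}
Loop corrections already matter at the bottom of our range. Take supersymmetric QCD with $n,\tn\ge2$, and consider flavor singlets with $B=0$ and $\ell=2$. The electric complex has the currents $\beta_QQ$ and $\beta_{\tQ}\tQ$ in degree one, and the glueball $\tr(\partial_1c\,\partial_2c)$ in degree two. The magnetic complex has three currents in degree one, and the glueball and $\tilde q\,qM$ in degree two. On each side the one-loop term of $\bQ$ is the Konishi anomaly, which makes the glueball exact. Both cohomologies are spanned by the baryon current.
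\end{eg}

\begin{eg}
The conifold theory has gauge group $SU(n)\times SU(n')$, two pairs of bifundamentals, and a quartic superpotential. Suppose that $n<2n'$. Take $H=SL(n')$, $F=F'=\CC^2\otimes\CC^{n'}$ and $S=0$. The superpotential is quadratic in $M$, so we may give $M$ level one, and $\epsilon=1$. Theorem~\ref{thm: main} identifies the operators of this theory with those of its Seiberg dual, which has gauge group $SU(2n'-n)\times SU(n')$, whenever $\ell\le B+\min(n,2n'-n)$.
\end{eg}

\subsection{Sharpness}

The following proposition proves the second part of Theorem~\ref{thm: intro}. Let $k$ be the charge under the center of $GL(F')$, normalized so that $M$ has $k=1$. Every letter has $|k|\le\ell$.

\begin{prop}\label{prop: sharp}
In supersymmetric QCD at $B=0$, the electric and magnetic cohomologies have different dimensions in the sector $\ell=k=n+1$, and in the sector $\ell=-k=\tn+1$.
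\end{prop}

\begin{proof}
A letter with derivatives has $|k|<\ell$. So neither sector contains such a letter, and loop corrections vanish in both.

In the first sector, the electric letters are $Q$ and $\tQ$. By classical invariant theory, the operators with $B=0$ are the polynomials in $M=Q\tQ$ modulo the minors of size $n+1$. The magnetic letters are $q$, $M$ and $\eta$, and $B=0$ excludes $q$ and $\eta$. The magnetic operators are thus all polynomials in $M$. Both differentials vanish, and the dimensions differ in degree $n+1\le N$.

In the second sector, the electric letters are $Q$ and $\beta_{\tQ}$. Both carry an index in $V$, so there is no operator with $B=0$. The magnetic letters are $q$, $\tilde q$ and $\beta_M$, with $\bQ\beta_M=\pm\tilde q\,q$. The invariants of $q$ and $\tilde q$ with $B=0$ form the ring of functions on $N\times N$ matrices of rank at most $\tn$. The magnetic complex is the Koszul complex of the matrix entries on this ring. Its first homology is the space of minimal generators of the determinantal ideal, which is nonzero in degree $\tn+1\le N$.
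\end{proof}

\begin{rmk}
The first discrepancy is the constraint that $M$ has rank at most $n$. Seiberg~\cite{Seiberg} argued that the magnetic theory imposes this constraint through nonperturbative effects. Instantons are also known to generate new interactions on the moduli space of the electric theory~\cite{BW}. Proposition~\ref{prop: higgs} holds for all charges, so any difference between the two perturbative complexes comes from the loci where $Q$ or $q$ drops rank. A duality for all charges would require instanton corrections to $\bQ$ that account for these loci. We have not constructed them.
\end{rmk}

\end{document}
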